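\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,sectsty}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{\large\bf THE EDGE OF $\mathsf{GL}_N$ BROWNIAN MOTION:\\ CLASSIFICATION OF SOLUTIONS AND PATH RIGIDITY}
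\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge limit of the singular values of Brownian motion on $\mathsf{GL}_N(\mathbb{C})$ is one of several weak solutions of an infinite system of SDE with logarithmic interaction. We find all solutions of this system, for every $\beta\ge1$. They are in bijection with adapted non-decreasing processes, which record the mass entering from the origin, and each is pathwise unique given that process. In particular the edge limit is a strong solution, Lipschitz in its initial state. We then solve the path-rigidity problem of Assiotis and Mirsajjadi for this limit. From every initial state, the logarithm of the $k$-th particle stays on $[0,T]$ within $(2+o(1))\sqrt{T\log k/\beta}$ of an explicit deterministic path, and the constant is optimal. We also find the deterministic paths of the Rider--Valk\'o limit at positive times, prove uniqueness among rigid-path solutions, and determine the long-time behaviour of the edge limit.
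\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. Both concern the infinite system of stochastic differential equations (SDE)
\begin{equation}\label{ISDE}
\dd\x_i(t)=\sigma\x_i(t)\dd\w_i(t)+\frac{\theta}{2}\x_i(t)\dd t+\sum_{j\neq i}\frac{\x_i(t)\x_j(t)}{\x_i(t)-\x_j(t)}\dd t,\qquad i\in\mathbb{N},\qquad \sigma=\sqrt{2/\beta}.
\end{equation}
The first is to find all of its solutions. For $\beta=2$, Assiotis and Mirsajjadi \cite{AM26} constructed the edge limit $\X_{GL}$ of the squared singular values of Brownian motion on $\mathsf{GL}_N(\mathbb{C})$. It contains as a special case Ahn's line ensemble \cite{Ahn}, which arises from products of random matrices. They showed that $\X_{GL}$ is a weak solution of \eqref{ISDE}. So is their limit $\X_{RV}$ \cite{AM24} of the Rider--Valk\'o model \cite{RV}, and hence the initial configuration does not determine the solution. We identify the missing datum.

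The second aim is to prove that these two solutions follow explicit deterministic paths, up to lower order fluctuations, and that this property characterises them. Such path rigidity from general initial conditions was conjectured, and posed as an open problem, in \cite[Section 1.1]{AM26}.

The earlier analysis of \eqref{ISDE} rests on intertwinings \cite{AM24,AM26}, determinantal formulae \cite{Mir} and duality \cite{AL}. We use instead two elementary inequalities whose constants do not depend on the number of particles. For this reason everything below holds for all $\beta\ge1$.

\subsection{Main results}

Fix $\theta\in\mathbb{R}$ and $\beta\in[1,\infty]$, so that $0\le\sigma^2\le2$. We work on a filtered probability space satisfying the usual conditions and carrying independent standard Brownian motions $(\w_i)_{i\in\mathbb{N}}$ of the filtration. As in \cite{AM26}, let
\[
\mathbf{W}_{\infty;+}=\{\mathbf{x}:x_1\ge x_2\ge\cdots\ge0\},\qquad
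\Upsilon_+=\Big\{\vv=(\mathbf{x},\gamma)\in\mathbf{W}_{\infty;+}\times\mathbb{R}_+:\sum_ix_i\le\gamma\Big\}.
\]
Write $\|\cdot\|$ for the $\ell^2$ norm. Since $x_i\le\gamma/i$, the product topology of $\Upsilon_+$ is induced by the metric
\[
\mathsf{d}(\vv,\vv')^2=\|\mathbf{x}-\mathbf{x}'\|^2+|\gamma-\gamma'|^2.
\]
Put $\mathfrak{d}(\vv)=\gamma-\sum_ix_i$, and define coefficients $e_k(\vv)\ge0$ by
\[
\mathfrak{E}^+_{\vv}(z)=\ee^{-\mathfrak{d}(\vv)z}\prod_{i}(1-x_iz)=\sum_{k\ge0}e_k(\vv)(-z)^k.
\]
The map $\vv\mapsto\mathfrak{E}^+_{\vv}$ is a homeomorphism onto its image for the topology of locally uniform convergence \cite{As,AM26}. In particular each $e_k$ is continuous. We say that $\vv$ has \emph{infinite rank} if $\mathfrak{E}_{\vv}^+$ is not a polynomial, that is, if $e_k(\vv)>0$ for all $k$. Finally, let $\phi(a,b)=ab/(a-b)$, with $\phi(0,0)=0$ and $\phi(a,a)=\infty$ for $a>0$.

\begin{defn}\label{DefSol}
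A \emph{solution} is an adapted $\mathbf{W}_{\infty;+}$-valued process $\x$ with continuous coordinates and deterministic initial value such that, almost surely, $\int_0^t\sum_{j\ne i}|\phi(\x_i,\x_j)|\dd s<\infty$ for all $i,t$ and \eqref{ISDE} holds. An \emph{influx} is a finite, adapted, left-continuous, non-decreasing process $\K$ with $\K_0=0$.
\end{defn}

Absolute integrability is no restriction. The terms with $j>i$ are non-negative, and those with $j<i$ already occur in the equation for $\x_j$. By induction on $i$, the condition therefore holds whenever the drift integrals exist, even as improper integrals at time $0$. Our first result is the classification.

\begin{thm}\label{ThmClass}
Let $\mathbf{x}\in\mathbf{W}_{\infty;+}$.
\begin{enumerate}
\item[(i)] Let $\x$ be a solution started from $\mathbf{x}$. Almost surely $\Sm(t)=\sum_i\x_i(t)$ is finite for all $t\ge0$, and the process $\K$ defined by
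\begin{equation}\label{Mass}
\Sm(t)=\Sm(0)+\sigma\sum_i\int_0^t\x_i\dd\w_i+\frac\theta2\int_0^t\Sm\,\dd s+\K_t
\end{equation}
is an influx, which we call the influx of $\x$. For each $t$, in probability,
\begin{equation}\label{InfluxFormula}
\K_t=\lim_{\lambda\to\infty}\frac\lambda2\int_0^t\Big(\sum_i\frac{\x_i(s)}{1+\lambda\x_i(s)}\Big)^2\dd s.
\end{equation}
\item[(ii)] Conversely, suppose $\sum_ix_i<\infty$ and let $\K$ be any influx. Up to indistinguishability there is exactly one solution started from $\mathbf{x}$ with influx $\K$. It is adapted to the augmented filtration generated by $(\w_i)_{i\in\mathbb{N}}$ and $\K$.
\item[(iii)] Almost surely, $\x_i(t)>\x_{i+1}(t)$ for all $i$ and $t>0$ such that $x_i>0$ or $\K_t>0$.
\end{enumerate}
\end{thm}

We say that a solution \emph{enters from} $\vv=(\mathbf{x},\gamma)\in\Upsilon_+$ if $\x(0)=\mathbf{x}$ and $\Sm(0+)=\gamma$. Equivalently, $\x(0)=\mathbf{x}$ and $\K_{0+}=\mathfrak{d}(\vv)$. For a continuous influx $\A$, define
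\[
\X_t^{\vv,\A}=\big(\x(t),\Sm(t+)\big),\qquad\text{where $\x$ starts from $\mathbf{x}$ with influx }\ \K_t=\mathfrak{d}(\vv)\mathbf{1}_{t>0}+\A_t.
\]
By \eqref{Mass}, this is a continuous $\Upsilon_+$-valued process started from $\vv$. Write $\X^{\vv}=\X^{\vv,0}$.

We next define the deterministic paths. For $t\ge0$, let $\alpha_1(t)\ge\alpha_2(t)\ge\cdots$ be the reciprocal zeros, padded with zeros if necessary, of
\begin{equation}\label{Expected}
\sum_{k\ge0}e_k(\vv)\,\ee^{t\ell_k}(-z)^k,\qquad \ell_k=\frac{\theta k}{2}-\binom k2.
\end{equation}
We shall see that they are real and non-negative, that they are the particles of $\X^{\vv}$ for $\beta=\infty$, and that \eqref{Expected} equals $\E\,\mathfrak{E}^+_{\X_t^{\vv}}(z)$ for every $\beta$. Put
\[
\mu_k=\frac{\theta-\sigma^2}{2}-(k-1).
\]

\begin{thm}\label{ThmGL}
Let $\vv\in\Upsilon_+$ and $T>0$, and let $\x$ denote the particles of $\X^{\vv}$.
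\begin{enumerate}
\item[(i)] The processes $\X^{\vv}$ form a Feller diffusion on $\Upsilon_+$, which for $\beta=2$ has the law of $\X_{GL}$. With $C=C(\theta,T)$, for all $\vv'\in\Upsilon_+$,
\begin{equation}\label{Lip}
\E\sup_{t\le T}\mathsf{d}\big(\X^{\vv}_t,\X^{\vv'}_t\big)^2\le C\,\mathsf{d}(\vv,\vv')^2.
\end{equation}
\item[(ii)] Let $\beta<\infty$. For all $t,u>0$ and all $k\ge1$ with $e_k(\vv)>0$,
\begin{equation}\label{Conc}
\Prob\Big(\Big|\log\frac{\x_k(t)}{\alpha_k(t)}\Big|>\sigma^2\big(t+2\sqrt t\big)+u\Big)\le2\exp\Big(-\frac{u^2}{2\sigma^2t}\Big).
\end{equation}
\item[(iii)] If $\vv$ has infinite rank then, almost surely,
\begin{equation}\label{Rigid}
\limsup_{k\to\infty}\frac1{\sqrt{\log k}}\sup_{0<t\le T}\Big|\log\frac{\x_k(t)}{\alpha_k(t)}\Big|\le\sigma\sqrt{2T}.
\end{equation}
Equality holds for $x_k=\ee^{-k^2}$ and $\mathfrak{d}(\vv)=0$. For every $\vv$ of infinite rank, locally uniformly in $t>0$,
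\begin{equation}\label{Lines}
\log\alpha_k(t)=\log\frac{e_k(\vv)}{e_{k-1}(\vv)}-kt+O(\log\log k).
\end{equation}
\item[(iv)] If $e_k(\vv)>0$, then $\log\x_k(t)-\sigma\w_k(t)-\mu_kt$ converges almost surely to a finite limit as $t\to\infty$. If $\theta<2/\beta$, then $\mathfrak{E}^+_{\X^{\vv}_t}\to1$ almost surely. If $\theta\ge2/\beta$ and $\gamma>0$, this convergence fails even in distribution.
\end{enumerate}
\end{thm}

We compare this with what is known, all of which concerns $\beta=2$. Theorem 1.4 of \cite{AM26} gives $\X_{GL}$ as a limit in distribution. It gives a weak solution and the Brownian Gibbs property from strictly ordered positive data, a stochastic PDE for $\mathfrak{E}^+_{\X_{GL}}$, and convergence of this function to $1$ for $\theta<0$. Mirsajjadi \cite{Mir} found the correlation kernel, and extended the weak solution, the Gibbs property and non-intersection to all initial states. Assiotis and Li \cite{AL} proved uniqueness in law for the stochastic PDE of both $\X_{GL}$ and $\X_{RV}$. They ask for a less integrable approach and raise the rigid-path question again, noting preliminary progress in \cite{Mir}. To our knowledge, strong existence, pathwise uniqueness, the classification, and path rigidity from general initial states are new already for $\beta=2$. In that case part (iv) also replaces the condition $\theta<0$ by the sharp one, $\theta<1$.

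If $\vv'$ has $N$ non-zero coordinates and $\mathfrak{d}(\vv')=0$, then $\X^{\vv'}$ is the $N$-particle version of \eqref{ISDE}. For $\beta=1,2,4$ this describes the squared singular values of Brownian motion on $\mathsf{GL}_N$ over the reals, complex numbers and quaternions, up to a linear time change and a deterministic factor \cite{NRW,Sch}. Thus \eqref{Lip} is a quantitative form of the edge limit. For example, Ahn's ensemble corresponds to $\beta=2$, $\theta=0$ and $\mathfrak{E}^+_{\vv}(z)=\ee^{-z}$. For it, \eqref{Lip} gives the rate $N^{-1/2}$ from the identity matrix, and part (iii) gives
\[
\log\x_k(t)=-kt-\log k+O\big(\sqrt{\log k}\big)
\]
locally uniformly in $t>0$. The exponents $\mu_k$ are those familiar from finite random matrix products \cite{New}. The number rigidity studied in \cite{Ber} is a different property from \eqref{Rigid}.

Our last result is the rigid-path characterisation.

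\begin{thm}\label{ThmUnique}
Fix $\vv\in\Upsilon_+$ and consider solutions entering from $\vv$. All asymptotics below are as $k\to\infty$, almost surely and locally uniformly in $t\in(0,\infty)$.
\begin{enumerate}
\item[(i)] For any non-negative, possibly random, functions $a_k$, at most one solution satisfies
\[
\x_k(t)-a_k(t)=o\big(a_k(t)+k^{-2}\big).
\]
\item[(ii)] Let $(\kappa_t)_{t\ge0}$ be continuous, adapted and non-negative. A solution has influx $\mathfrak{d}(\vv)\mathbf{1}_{t>0}+\int_0^t\kappa_s\dd s$ if and only if
\begin{equation}\label{TailLaw}
k^2\x_k(t)\longrightarrow\frac{8}{\pi^2}\kappa_t.
\end{equation}
\item[(iii)] In particular, let $\beta=2$. There is exactly one solution with $k^2\x_k(t)\to0$, and it has the law of $\X_{GL}$. There is exactly one with $k^2\x_k(t)\to4/\pi^2$, and it has the law of $\X_{RV}$ with parameter $\nu=-\theta$.
\end{enumerate}
\end{thm}

By \eqref{Lines}, $\alpha_k(t)$ decays at least exponentially in $k$. So $\X^{\vv}$ is the only solution entering from $\vv$ that follows the paths $\alpha_k$, even if errors $o(k)$ in $\log\x_k$ are allowed. For $\X_{RV}$ our rigidity statement is less complete than \eqref{Rigid}: it has no rate, and it is not uniform down to $t=0$. We do not treat $\beta<1$, or the Hua--Pickrell model of \cite{AM26}.

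\subsection{On the proof}

Summing the first $n$ equations, a device also used in \cite{AM24,AM26}, leaves a non-negative flux across index $n$. Its time integral converges to $\K$. Uniqueness comes from the identity \eqref{PairIdentity}. It shows that the interaction can increase the $\ell^2$ distance between two solutions only through the difference of their total masses, and that difference is governed by \eqref{Mass}. The same estimate gives existence, after a local time argument adapted from C\'epa and L\'epingle \cite{CL}. For different approaches to strong solutions of the infinite Dyson model, see \cite{Tsai,OT,AL2}.

For rigidity we compare the process with its noiseless version by running the noiseless flow for the remaining time. The error is a martingale plus an It\^o correction. The main point is Lemma \ref{LemZeros}, which bounds this correction uniformly in the configuration and in the number of particles. The comparison is in the spirit of the method of characteristics for Dyson Brownian motion \cite{HL,AH}, but it follows zeros of polynomials instead of a limiting density. The explicit asymptotics \eqref{Lines} and \eqref{TailLaw} come from the equations for the coefficients $e_k$.

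\section{The solutions of the infinite system}

\subsection{The influx of a solution}

For $\mathbf{x}\in\mathbf{W}_{\infty;+}$ and $i\le n$, let
\[
g_i^n(\mathbf{x})=\sum_{j>n}\phi(x_i,x_j),\qquad F_n=\sum_{i\le n}g_i^n.
\]
On $\{a\ge b\ge0\}$ the function $\phi$ is at least $b$ and is non-increasing in $a$. Hence $g_i^n\le F_n/(n-i+1)$, and
\begin{equation}\label{FluxBounds}
n\sum_{j>n}x_j\le F_n,\qquad\sum_{i\le n}\frac{g_i^n}{i}\le\frac{2(1+\log n)}{n+1}F_n.
\end{equation}
For a solution $\x$, write $\Sm_n=\x_1+\dots+\x_n$. By antisymmetry of $\phi$,
\begin{equation}\label{PartialMass}
\Sm_n(t)=\Sm_n(0)+\sigma\sum_{i\le n}\int_0^t\x_i\dd\w_i+\frac\theta2\int_0^t\Sm_n\dd s+\int_0^tF_n(\x)\dd s.
\end{equation}

\begin{prop}\label{PropInflux}
Let $\x$ be a solution. Then $\Sm$ is almost surely locally bounded, and $\K$ is an influx. Every sequence $n\to\infty$ has a subsequence along which, almost surely for all $t$,
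\begin{equation}\label{FluxLimit}
\int_0^tF_n(\x)\dd s\longrightarrow\K_t,\qquad\int_0^t\sum_{i\le n}\frac{g_i^n(\x)}{i}\dd s\longrightarrow0.
\end{equation}
Moreover, \eqref{InfluxFormula} holds.
\end{prop}

\begin{proof}
Since $\Sm\le\x_1+F_1(\x)$, we have $\int_0^t\Sm\,\dd s<\infty$, and hence $\int_0^t\|\x\|^2\dd s<\infty$. The martingale terms in \eqref{PartialMass} thus converge locally uniformly in probability, and almost surely along a subsequence. We work along this subsequence.

For almost every $t$ we have $\Sm(t)<\infty$, and at such $t$ the quantity $\Sm_n(0)+\int_0^tF_n\dd s$ converges. It follows that $\Sm(0)<\infty$ and that $\int_0^tF_n\dd s$ is bounded in $n$ for every $t$. By \eqref{PartialMass}, $\Sm$ is then locally bounded and the first limit in \eqref{FluxLimit} holds. The second follows from \eqref{FluxBounds}. As a limit of non-decreasing functions, $\K$ is non-decreasing. It is lower semicontinuous because $\Sm=\sup_n\Sm_n$ is, and so it is left-continuous.

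For \eqref{InfluxFormula}, let $h(x)=\lambda^{-1}\log(1+\lambda x)$, $u_i=\x_i/(1+\lambda\x_i)$ and $Y_\lambda=\sum_iu_i$. We have
\[
\phi(\x_i,\x_j)\big(h'(\x_i)-h'(\x_j)\big)=-\lambda u_iu_j,\qquad0\le1-h'(\x_i)\le\lambda\Sm/i.
\]
Apply It\^o's formula to $\sum_{i\le n}h(\x_i)$ and let $n\to\infty$, using \eqref{FluxLimit}. This gives
\[
\frac\lambda2\int_0^tY_\lambda^2\dd s=\K_t-\sum_i\big[h(\x_i(t))-h(\x_i(0))\big]+\sigma\sum_i\int_0^tu_i\dd\w_i+\int_0^t\Big(\frac\theta2Y_\lambda+\frac{1-\sigma^2}{2}\lambda\sum_iu_i^2\Big)\dd s.
\]
Now $h(x)\le x$ and $\lambda\sum_iu_i^2\le Y_\lambda\le\Sm$, while $h$ and $Y_\lambda$ tend to $0$ pointwise as $\lambda\to\infty$. By dominated convergence, every term on the right except $\K_t$ tends to $0$ in probability.
\end{proof}

\subsection{Finite systems and stability}

Let $\A$ be a continuous influx. An \emph{$N$-particle system with source $\A$} is defined as in Definition \ref{DefSol}, except that $\x_i\equiv0$ for $i>N$ and the term $N^{-1}\dd\A_t$ is added to each of the first $N$ equations. It satisfies \eqref{Mass} with $\K=\A$.

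We record two computations. Suppose that $\x_1\ge\dots\ge\x_n>0$ solve the $n$-particle version of \eqref{ISDE} with additional continuous non-decreasing drifts $\mathsf{R}_i$. Then
\begin{equation}\label{LogSum}
\dd\sum_{i\le n}\log\x_i=\sum_{i\le n}\Big(\sigma\dd\w_i+\mu_i\dd t+\frac{\dd\mathsf{R}_i}{\x_i}\Big).
\end{equation}
While the particles are distinct, $V=\sum_{i<j\le n}\log(\x_i-\x_j)$ satisfies
\begin{equation}\label{Vandermonde}
\dd V=\dd\M+\Big[(2-\sigma^2)\sum_{i<j}\frac{\x_i\x_j}{(\x_i-\x_j)^2}+\frac{\theta-\sigma^2}{2}\binom n2-\binom n3\Big]\dd t+\sum_{i<j}\frac{\dd\mathsf{R}_i-\dd\mathsf{R}_j}{\x_i-\x_j},
\end{equation}
where $\M$ is a local martingale. Here we used that the three cyclic versions of $a(b+c)/((a-b)(a-c))$ sum to $-1$. We combine these with the standard fact that a continuous local martingale on a stochastic interval converges at the endpoint on the event that it is bounded on one side. This is McKean's argument, as in \cite{RS}.

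\begin{lem}\label{LemFinite}
From $x_1>\dots>x_N>0$ there is a strong $N$-particle system with source $\A$, and it stays strictly ordered and positive.
\end{lem}

\begin{proof}
The coefficients are locally Lipschitz in the open chamber, so there is a solution up to an exit time. On bounded time intervals, the local martingale $\ee^{-\theta t/2}\Sm-\int_0^t\ee^{-\theta s/2}\dd\A_s$ is pathwise bounded below, so $\Sm$ stays bounded. By \eqref{LogSum}, $\x_N$ stays away from $0$. In \eqref{Vandermonde} the last sum vanishes, the drift is bounded below because $\sigma^2\le2$, and $V$ is bounded above. Hence $\M$ is bounded above and converges, and so $V$ is bounded below. The exit time is therefore infinite.
\end{proof}

The next estimate is the basis of this section.

\begin{prop}\label{PropStability}
Let $\x$ be an $N$-particle system with source $\K$, or a solution with influx $\K$, in which case we set $N=\infty$. Let $\y$ be another such process, with data $\Sm',\K',N'$. Put
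\[
\Delta_t=\Sm(0)+\K_t-\Sm'(0)-\K'_t,\qquad Z_t=\Sm(t)-\Sm'(t)-\Delta_t.
\]
There is $C=C(\theta,T)$ such that, for every stopping time $\tau\le T$,
\[
\E\sup_{t\le\tau}\big(\|\x(t)-\y(t)\|^2+Z_t^2\big)\le C\Big(\|\x(0)-\y(0)\|^2+\E\int_0^\tau\Delta_t^2\dd t+\E\Big[\frac{\K_\tau^2}{N}+\frac{\K_\tau'^2}{N'}\Big]\Big).
\]
\end{prop}

\begin{proof}
For $a>b\ge0$ and $c>d\ge0$, expansion gives the identity
\begin{equation}\label{PairIdentity}
\big((a-c)-(b-d)\big)\big(\phi(a,b)-\phi(c,d)\big)=(a-c)(b-d)-\frac{(ad-bc)^2}{(a-b)(c-d)}.
\end{equation}
If $a=b=0$ or $c=d=0$, it holds with the last term omitted. Let $\delta=\x-\y$. Positive coordinates coincide only on a null set of times, so for almost every $t$,
\[
2\sum_{i\le n}\delta_i\sum_{j\le n,\,j\ne i}\big(\phi(\x_i,\x_j)-\phi(\y_i,\y_j)\big)\le2\sum_{i<j\le n}\delta_i\delta_j\le\Big(\sum_{i\le n}\delta_i\Big)^2.
\]
Apply It\^o's formula to $\sum_{i\le n}\delta_i^2$. The particles with index above $n$ contribute
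\[
2\int_0^t\sum_{i\le n}\delta_i\big(g_i^n(\x)-g_i^n(\y)\big)\dd s.
\]
This tends to $0$ along a subsequence, by \eqref{FluxLimit} and the bound $|\delta_i|\le(\Sm+\Sm')/i$. (For a finite system, $g_i^n=0$ once $n\ge N$.) The same bound shows that $\delta$ is continuous in $\ell^2$. Letting $n\to\infty$, and treating the sources by the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\|\delta(t)\|^2\le{}&\|\delta(0)\|^2+2\sigma\sum_i\int_0^t\delta_i^2\dd\w_i+\int_0^t\big((\theta+\sigma^2)\|\delta\|^2+(Z+\Delta)^2\big)\dd s\\
&+2\sup_{s\le t}\|\delta(s)\|\Big(\frac{\K_t}{\sqrt N}+\frac{\K_t'}{\sqrt{N'}}\Big).
\end{align*}
On the other hand, \eqref{Mass} gives
\[
Z_t=\sigma\sum_i\int_0^t\delta_i\dd\w_i+\frac\theta2\int_0^t(Z+\Delta)\dd s.
\]
Stop at $\tau$, or earlier if the continuous process $\|\delta\|^2+Z^2$ exceeds a level $L$. Let $u(t)$ be the expected supremum of the stopped process on $[0,t]$.

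The first martingale has bracket at most $8\int\|\delta\|^4\dd s$. By the Burkholder--Davis--Gundy and Young inequalities, its expected supremum is at most $\frac14u(t)+C\int_0^tu$. Use Young's inequality on the source term, and Doob's inequality for $Z$. We get $u(t)\le\frac12u(t)+C\int_0^tu+CQ$, where $Q$ is the bracketed expression on the right of the statement. Gronwall's lemma and $L\to\infty$ finish the proof.
\end{proof}

\subsection{Existence and non-intersection}

\begin{prop}\label{PropExistence}
Theorem \ref{ThmClass}(ii) holds.
\end{prop}

\begin{proof}
By Proposition \ref{PropStability}, two solutions from $\mathbf{x}$ whose influxes agree up to a stopping time also agree up to that time. This proves uniqueness. It also reduces existence to bounded $\K$, since the solutions for $\K\wedge L$ can be patched along the times $\inf\{t:\K_t>L\}$.

So let $\K$ be bounded. Let $\x^N$ be the $N$-particle system started from $(x_i+2^{-i}/N)_{i\le N}$ with source
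\[
\A^N_t=N\int_{(t-1/N)\vee0}^t\K_s\dd s.
\]
By left-continuity, $\A_t^N\to\K_t$ boundedly. Proposition \ref{PropStability} shows that $\x^N$ and $\Sm^N-\A^N$ are Cauchy in mean square, uniformly on bounded time intervals. Pass to a subsequence along which they, and the stochastic integrals, converge almost surely. Then $\x^N\to\x$ locally uniformly in $\ell^2$, and $\x$ is adapted as claimed. Also $\Sm^N\to\Gamma$ pointwise and locally boundedly, where $\Gamma\ge\Sm=\sum_i\x_i$ and
\begin{equation}\label{GammaEq}
\Gamma(t)=\Sm(0)+\sigma\sum_i\int_0^t\x_i\dd\w_i+\frac\theta2\int_0^t\Gamma\dd s+\K_t.
\end{equation}
Summing the first $n$ equations for $\x^N$ shows that $\int_0^tF_n(\x^N)\dd s$ converges to the continuous process
\[
J_n(t)=\Sm_n(t)-\Sm_n(0)-\sigma\sum_{i\le n}\int_0^t\x_i\dd\w_i-\frac\theta2\int_0^t\Sm_n\dd s.
\]
Since $\Sm_n\le\Gamma$ and the martingales converge along a subsequence, $\liminf_nJ_n(T)<\infty$ almost surely. By \eqref{FluxBounds}, $n\int_0^T(\Gamma-\Sm_n)\dd s\le J_n(T)$. Hence, for almost every $t$, we have $\Gamma(t)=\Sm(t)$ and $\x^N(t)\to\x(t)$ in $\ell^1$.

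Put $L_n=J_n-\int_0^\cdot F_n(\x)\dd s$ and $L_0=0$. By Fatou's lemma, $F_n(\x)$ is locally integrable and $L_n$ is non-decreasing. In particular $\x$ satisfies the integrability condition of Definition \ref{DefSol}. On a compact time interval where $\x_n>\x_{n+1}$, the functions $F_n(\x^N)$ converge boundedly and almost everywhere to $F_n(\x)$. So $\dd L_n$ is carried by $\{\x_n=\x_{n+1}\}$. By construction, $\x_n$ satisfies \eqref{ISDE} with the extra term $\dd L_n-\dd L_{n-1}$. It remains to show that $L_n=0$.

The gap $G=\x_n-\x_{n+1}$ is a non-negative continuous semimartingale. By Tanaka's formula and the occupation formula \cite[Section VI.1]{RY},
\[
\int_0^T\mathbf{1}_{G=0}\dd G=\lim_{\varepsilon\downarrow0}\frac{\sigma^2}{2\varepsilon}\int_0^T\mathbf{1}_{G<\varepsilon}\,(\x_n^2+\x_{n+1}^2)\dd s.
\]
At almost every time with $G=0$ we have $\x_n=\x_{n+1}=0$. When $G>0$ we have $(\x_n^2+\x_{n+1}^2)/G=G+2\phi(\x_n,\x_{n+1})$, which is integrable. The limit is therefore $0$ by dominated convergence. On the left, the $\dd\w$ and $\dd t$ terms vanish on $\{G=0\}$, and we are left with
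\[
2L_n(T)=\int_0^T\mathbf{1}_{G=0}\,(\dd L_{n-1}+\dd L_{n+1})\le L_{n-1}(T)+L_{n+1}(T).
\]
Thus $n\mapsto L_n(T)$ is convex, vanishes at $0$, and satisfies $0\le L_n(T)\le J_n(T)$. Then $L_n(T)/n$ is non-decreasing with lower limit $0$, so it vanishes.

Hence $\x$ is a solution. By \eqref{GammaEq} its influx equals $\K$ at almost every time, and so at every time by left-continuity.
\end{proof}

\begin{prop}\label{PropNonCollision}
Theorem \ref{ThmClass}(iii) holds.
\end{prop}

\begin{proof}
Apply \eqref{LogSum} to the top $n$ particles, with $\dd\mathsf{R}_i=g_i^n\dd t$, starting from rational times. It shows that once $\x_n$ is positive it stays positive. So if $\x_n(t)=0$, then $\x_n\equiv0$ on $[0,t]$. In that case $x_n=0$, and $\K_t=0$ by \eqref{FluxLimit}.

It remains to exclude $\x_i(t)=\x_{i+1}(t)>0$ for $t>0$. By Fubini's theorem there is a countable dense set $\mathscr{D}$ of times at which, almost surely, no two positive coordinates coincide. Fix $s\in\mathscr{D}$, $n\in\mathbb{N}$ and a rational $\eta>0$. From time $s$, and as long as $\x_n-\x_{n+1}\ge\eta$, we have for $i<j\le n$
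\[
\Big|\frac{g_i^n-g_j^n}{\x_i-\x_j}\Big|=\sum_{l>n}\frac{\x_l^2}{(\x_i-\x_l)(\x_j-\x_l)}\le\frac{\|\x\|^2}{\eta^2}.
\]
By \eqref{Vandermonde} and the argument of Lemma \ref{LemFinite}, the top $n$ particles do not collide during this period. But suppose $\x_i(t)=\x_{i+1}(t)>0$. Since $\x_l(t)\to0$ as $l\to\infty$, some $n>i$ has $\x_n(t)>\x_{n+1}(t)$. By continuity, $t$ lies in the interior of one of the countably many periods just considered. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmClass} and the edge limits}

Propositions \ref{PropInflux}, \ref{PropExistence} and \ref{PropNonCollision} together prove Theorem \ref{ThmClass}. We now identify the edge limits.

Let $\A$ be a continuous influx. Let $\X^N=(\x^N,\Sm^N)$ be an $N$-particle system with source $\A$, started from $\vv_N$. Proposition \ref{PropStability} gives
\begin{equation}\label{Approx}
\E\sup_{t\le T}\mathsf{d}\big(\X_t^N,\X_t^{\vv,\A}\big)^2\le C\big(\mathsf{d}(\vv_N,\vv)^2+N^{-1}\E\A_T^2\big).
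\end{equation}
By localisation, $\X^N\to\X^{\vv,\A}$ locally uniformly in probability whenever $\vv_N\to\vv$, for every continuous $\A$. We can always take the strictly ordered positive initial values $x_i+(\mathfrak{d}(\vv)+2^{-i})/N$, $i\le N$. We call the resulting systems the \emph{standard approximation}.

\begin{prop}\label{PropIdentify}
Theorem \ref{ThmGL}(i) holds. For $\beta=2$, $\theta=-\nu$ and $\A_t=t/2$, the process $\X^{\vv,\A}$ has the law of $\X_{RV}$.
\end{prop}

\begin{proof}
In \cite[Theorems 1.4 and 1.6]{AM26}, $\X_{GL}$ and $\X_{RV}$ are the limits in distribution of finite systems whose particles have been divided by $N$. After this division they are $N$-particle systems with $\beta=2$, and with sources $0$ and $t/2$ respectively. So \eqref{Approx} identifies both limits. The bound \eqref{Lip} is Proposition \ref{PropStability} with $\Delta_t=\gamma-\gamma'$ for $t>0$.

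For bounded Lipschitz $f$, the function $\mathsf{P}_tf(\vv)=\E f(\X_t^{\vv})$ is Lipschitz by \eqref{Lip}. The identity $\E[f(\X_{s+t}^{\vv})\,|\,\mathscr{F}_s]=\mathsf{P}_tf(\X^{\vv}_s)$ holds for the standard approximation, which solves a finite SDE with locally Lipschitz coefficients. It passes to the limit by \eqref{Lip}. By \eqref{Mass}, $\log\Sm(t+)$ is an It\^o process with bounded coefficients when $\gamma>0$. Since the sets $\{\gamma\le R\}$ are compact, $\mathsf{P}_t$ preserves the continuous functions vanishing at infinity. Together with path continuity, this is the Feller property.
\end{proof}

\section{Path rigidity}

We shall use repeatedly that a continuous local martingale $\M$ with $\M(0)=0$ and $\langle\M\rangle_T\le c$ satisfies
\begin{equation}\label{Bernstein}
\Prob\Big(\sup_{t\le T}|\M(t)|\ge u\Big)\le2\ee^{-u^2/2c}.
\end{equation}
Let $\psi(u)=1/(\ee^u-1)$. For a solution with positive coordinates, $\xi_k=\log\x_k$ satisfies
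\begin{equation}\label{LogSDE}
\dd\xi_k=\sigma\dd\w_k+\Big[\mu_k+\sum_{j>k}\psi(\xi_k-\xi_j)-\sum_{j<k}\psi(\xi_j-\xi_k)\Big]\dd t.
\end{equation}

\subsection{The evolution of the Taylor coefficients}

Write $e_k(t)=e_k(\X_t^{\vv,\A})$. For $\beta=2$, equation \eqref{CoeffSDE} below is the coefficient form of the stochastic PDE of \cite{AM26}. What we need in addition is the structure of its noise.

\begin{prop}\label{PropCoeff}
For $k\ge1$,
\begin{equation}\label{CoeffSDE}
\dd e_k=e_k\big(\dd\M_k+\ell_k\dd t\big)+e_{k-1}\dd\A,\qquad\M_k=\sigma\sum_i\int_0^\cdot p_{k,i}\dd\w_i,
\end{equation}
where $0\le p_{k,i}\le1$ and $\sum_ip_{k,i}\le k$. If $\A=0$ and $e_k(\vv)>0$, then $r_k=e_k/e_{k-1}$ satisfies
\begin{equation}\label{RatioSDE}
\log r_k(t)=\log r_k(0)+\Big(\frac\theta2-k+1\Big)t+\mathsf{N}_k(t)-\mathsf{D}_k(t),
\end{equation}
where $\mathsf{N}_k$ is a martingale with $\langle\mathsf{N}_k\rangle_t\le\sigma^2t$, and $0\le\mathsf{D}_k(t)\le\sigma^2t$.
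\end{prop}

\begin{proof}
For $N$ particles, $e_k$ is the elementary symmetric polynomial. It is affine in each variable, and
\[
\sum_{i<j}\phi(x_i,x_j)(\partial_i-\partial_j)e_k=-\binom k2e_k,\qquad\sum_i\partial_ie_k=(N-k+1)e_{k-1}.
\]
So \eqref{CoeffSDE} holds with $p_{k,i}=x_i\partial_ie_k/e_k$ and with $\dd\A$ multiplied by $(N-k+1)/N$. We have $\sum_ip_{k,i}=k$. Also $p_{k,i}=x_i/(x_i+r_k^{(i)})$, where $r_k^{(i)}$ is the ratio $e_k/e_{k-1}$ with $x_i$ omitted. By Newton's inequalities these ratios are non-increasing in $k$. Hence, with $p_{0,i}=0$,
\begin{equation}\label{qBounds}
q_{k,i}:=p_{k,i}-p_{k-1,i}\ge0,\qquad\sum_iq_{k,i}\le1.
\end{equation}
The vector with entries $x_i\partial_ie_k=\sum_{m=1}^k(-1)^{m-1}x_i^me_{k-m}$ is a continuous function from $\Upsilon_+$ to $\ell^2$. The standard approximation therefore yields \eqref{CoeffSDE}, where we set $p_{k,i}=0$ if $e_k=0$. The inequalities pass to the limit wherever $e_k>0$.

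If $\A=0$, then $e_k(t)=e_k(\vv)\exp(\M_k(t)-\frac12\langle\M_k\rangle_t+\ell_kt)$. This gives \eqref{RatioSDE} with
\[
\mathsf{N}_k=\sigma\sum_i\int_0^\cdot q_{k,i}\dd\w_i,\qquad\mathsf{D}_k=\frac{\sigma^2}2\int_0^\cdot\sum_iq_{k,i}(p_{k,i}+p_{k-1,i})\dd s.
\]
The bounds follow from \eqref{qBounds}.
\end{proof}

For $\A=0$ it follows that $\E e_k(t)=e_k(\vv)\ee^{\ell_kt}$, and that $e_k(t)$ equals its mean when $\beta=\infty$. This proves the assertions made after \eqref{Expected}. The next lemma passes from coefficients to particles.

\begin{lem}\label{LemRatios}
Let $\mathbf{x}\in\mathbf{W}_{\infty;+}$ be positive and summable, and let $r_k=e_k/e_{k-1}$ be computed at $(\mathbf{x},\sum_ix_i)$. Put $\Sigma_k=\sum_{i\ge k}x_i$. For $m\ge1$, and with $m<k$ in the last inequality,
\[
r_k\le\Sigma_k\le kr_k,\qquad mx_k\ge r_k-(k+m)r_{k+m},\qquad\frac m{x_k}\ge\frac1{r_k}-\frac k{x_{k-m}}.
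\]
\end{lem}

\begin{proof}
The largest element of a $k$-set of indices is at least $k$. Removing it gives $e_k\le e_{k-1}\Sigma_k$. Also
\[
ke_k=\sum_{|I|=k-1}\ \prod_{i\in I}x_i\sum_{j\notin I}x_j\ge e_{k-1}\Sigma_k.
\]
The second claim follows because $mx_k\ge\Sigma_k-\Sigma_{k+m}$. Finally, every $(k-1)$-set omits some index $i\le k$. Adding that index gives $1/r_k\le\sum_{i\le k}1/x_i\le k/x_{k-m}+m/x_k$.
\end{proof}

\begin{prop}\label{PropLines}
Let $\vv$ have infinite rank and let $0<t_0<T$. Almost surely, for $\X^{\vv}$,
\[
\sup_{t_0\le t\le T}\big|\log\x_k(t)-\log r_k(0)+kt\big|\le\sup_{t\le T}|\mathsf{N}_k(t)|+O(\log\log k),
\]
and $\limsup_k\sup_{t\le T}|\mathsf{N}_k(t)|/\sqrt{\log k}\le\sigma\sqrt{2T}$.
\end{prop}

\begin{proof}
The bound on $\mathsf{N}_k$ follows from \eqref{Bernstein} and the Borel--Cantelli lemma. Let $m=\lceil(\log k)^2\rceil$. The sequence $r_k(0)$ is non-increasing. So by \eqref{RatioSDE}, for large $k$ and all $t\in[t_0,T]$, both $r_{k+m}/r_k$ and $r_k/r_{k-m}$ are at most
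\[
\exp\big(-mt_0+O(\sqrt{\log k})\big)\le k^{-3}.
\]
At positive times the mass is $\sum_i\x_i$ and all coordinates are positive, so Lemma \ref{LemRatios} applies. It gives $\x_k\ge r_k/2m$ for all large $k$. Using this at index $k-m$, we get $\x_{k-m}\ge k^3r_k/2m\ge2kr_k$. The last inequality of the lemma then gives $\x_k\le2mr_k$. Thus $|\log(\x_k/r_k)|\le\log2m$, and \eqref{RatioSDE} completes the proof.
\end{proof}

\subsection{Concentration around the zeros of the expected function}

Changing $\theta$ multiplies both $\x(t)$ and $\alpha(t)$ by the same factor. In this subsection we may therefore take $\theta=0$.

Let $P_s$ be the linear map on polynomials with $P_sz^k=\ee^{-s\binom k2}z^k$. Up to a dilation, this is the multiplicative heat flow. It is classical that it preserves real-rootedness; see \cite{Kab} for background. We reprove this, together with the separation of the zeros, because the argument also gives the derivative bounds that we need.

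\begin{lem}\label{LemZeros}
Let $s>0$ and $\mathbf{x}\in(0,\infty)^N$. Then
\[
P_s\prod_i(1-x_iz)=\prod_k\big(1-\ee^{\Phi_k}z\big)
\]
with real $\Phi_k=\Phi_k(s,\mathbf{x})$ satisfying $\Phi_k-\Phi_{k+1}>s$. The functions $\Phi_k$ are smooth, and
\[
x_i\partial_i\Phi_k>0,\qquad\sum_ix_i\partial_i\Phi_k=1,\qquad\sum_i\big|x_i^2\partial_i^2\Phi_k\big|\le2+\frac2{\sqrt s}.
\]
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Fix $i$, and write
\[
G(z)=P_s\prod_{j\ne i}(1-x_jz)=\prod_{j<N}(1-\ee^{b_j}z),\qquad b_j-b_{j+1}>s.
\]
Checking on monomials, we find $P_s\prod_j(1-x_jz)=G(z)-x_izG(\ee^{-s}z)$. Let $a$ lie outside the disjoint intervals $[b_j-s,b_j]$. Then $z=\ee^{-a}$ is a zero exactly when
\[
\log x_i=H(a):=a+\sum_j\log\frac{\ee^a-\ee^{b_j}}{\ee^a-\ee^{b_j-s}}.
\]
We have $H'(a)=1+\sum_jh(a-b_j)$, where
\[
h(u)=\psi(u)-\psi(u+s)=\int_u^{u+s}\frac{\dd y}{4\sinh^2(y/2)}>0,\qquad u\notin[-s,0].
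\]
On each of the $N$ complementary intervals, $H$ increases from $-\infty$ to $\infty$. So there is exactly one root in each, which proves the first claim. The roots are simple, and hence smooth in $(s,\mathbf{x})$.

Let $\omega_i=x_i\partial_i\Phi_k=1/H'(\Phi_k)\in(0,1]$. Since $\Phi_k(s,c\mathbf{x})=\Phi_k(s,\mathbf{x})+\log c$, we have $\sum_i\omega_i=1$. Differentiating once more,
\[
x_i^2\partial_i^2\Phi_k=-\omega_i^3H''(\Phi_k)-\omega_i.
\]
To bound $H''$, let $u>0$. From $-\psi'=\psi(1+\psi)$ we get
\[
-h'(u)=h(u)\big(1+h(u)+2\psi(u+s)\big),\qquad h(u)\ge s\,\psi(u+s)^2.
\]
Hence $|h'|\le h+h^2+2s^{-1/2}h^{3/2}$ for $u>0$. The same bound holds for $u<-s$, because $h(-s-u)=h(u)$. Summing over $j$ gives
\[
|H''|\le(H')^2+2s^{-1/2}(H')^{3/2}.
\]
Therefore $|x_i^2\partial_i^2\Phi_k|\le2\omega_i+2s^{-1/2}\omega_i^{3/2}\le(2+2s^{-1/2})\omega_i$. Now sum over $i$.
\end{proof}

\begin{prop}\label{PropConc}
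The bound \eqref{Conc} holds. Moreover $\alpha_k(t)\ge\ee^t\alpha_{k+1}(t)$ for all $k$ and $t$.
\end{prop}

\begin{proof}
First take $N$ strictly ordered positive particles with no source. By \eqref{CoeffSDE} with $\sigma=0$, the noiseless dynamics acts on $\prod_i(1-x_iz)$ by $P_s$. So $(s,\mathbf{x})\mapsto\Phi_k(t-s,\mathbf{x})$ is constant along noiseless trajectories. It\^o's formula gives, for $s<t$,
\[
\dd\Phi_k(t-s,\x(s))=\sigma\sum_i\x_i\partial_i\Phi_k\,\dd\w_i+\frac{\sigma^2}{2}\sum_i\x_i^2\partial_i^2\Phi_k\,\dd s.
\]
This process equals $\log\alpha_k(t)$ at $s=0$ and tends to $\log\x_k(t)$ as $s\uparrow t$. By Lemma \ref{LemZeros}, its martingale part has bracket at most $\sigma^2t$. Its drift has total variation at most
\[
\sigma^2\int_0^t(1+s^{-1/2})\dd s=\sigma^2(t+2\sqrt t).
\]
So \eqref{Conc} follows from \eqref{Bernstein}. The separation of the $\alpha_k$ is part of Lemma \ref{LemZeros}.

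For general $\vv$, use the standard approximation for both $\x$ and $\alpha$. If $e_k(\vv)>0$, then $\x_k(t)$ and $\alpha_k(t)$ are positive by Theorem \ref{ThmClass}(iii), so their logarithms converge as well.
\end{proof}

We now make the bound uniform near time $0$, where the particles may be arbitrarily crowded or may enter from the origin.

\begin{prop}\label{PropSmallTime}
Let $\vv$ have infinite rank and let $0<t_0\le1$. Almost surely, for all large $k$,
\[
\sup_{0<t\le t_0}\Big|\log\frac{\x_k(t)}{\alpha_k(t)}\Big|\le11+5\sqrt{t_0\log k}.
\]
\end{prop}

\begin{proof}
We may assume $\sigma>0$. We first show that, almost surely for all large $k$,
\begin{equation}\label{AlmostMonotone}
\xi_k(t')\ge\xi_k(t)-3\qquad\text{whenever }0<t\le t'\le1\text{ and }t'-t\le k^{-3}.
\end{equation}
Let $W=-k^{-1}\log\sum_{i\le k}\ee^{-k\xi_i}$, so that $\xi_k-1\le W\le\xi_k$. The numbers $\pi_i=\partial W/\partial\xi_i$, $i\le k$, form a probability vector, and $\partial^2W/\partial\xi_i^2\ge-k\pi_i$. Apply It\^o's formula, using that $\xi_i$ has drift $-\sigma^2/2+\sum_{j\neq i}\psi(\xi_i-\xi_j)$. Particles with index above $k$ contribute a non-negative drift to $W$. A pair $i<j\le k$ with $u=\xi_i-\xi_j$ contributes
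\[
\pi_i\psi(u)+\pi_j\psi(-u)=-\pi_j\Big(1+\frac{1-\ee^{-ku}}{\ee^u-1}\Big)\ge-(k+1)\pi_j.
\]
So the drift of $W$ is at least $-(k+1)^2$. Its martingale part has bracket rate at most $2$. By \eqref{Bernstein} and the Borel--Cantelli lemma, for large $k$ this martingale oscillates by at most $1/2$ on each interval $[jk^{-3},(j+1)k^{-3}]\subset[0,1]$. Hence $W(t')\ge W(t)-2$, which gives \eqref{AlmostMonotone}.

Next, use \eqref{LogSDE} with $\sigma=0$, the separation in Proposition \ref{PropConc}, and $\psi(u)\le2/u^2$ for $u>0$. These give
\[
\Big|\frac{\dd}{\dd t}\log\alpha_k(t)\Big|\le k+\frac4{t^2}.
\]
For each $n\ge0$, divide $[2^{-n-1}t_0,2^{-n}t_0]$ into $4^nk^3$ equal cells. Every cell has length at most $k^{-3}$. For large $k$, the function $\log\alpha_k$ varies by at most $1$ on every cell.

Apply \eqref{Conc} at all cell endpoints with $u=1+5\sqrt{t_0\log k}$, noting that $\sigma^2(t+2\sqrt t)\le6$. The total failure probability is at most
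\[
\sum_{n\ge0}4^{n+1}k^3\exp\Big(-2^{n-2}-\frac{25}4\log k\Big)=O(k^{-3}).
\]
So for large $k$ we have $|\log(\x_k/\alpha_k)|\le7+5\sqrt{t_0\log k}$ at all endpoints. On a cell $[t_-,t_+]$, \eqref{AlmostMonotone} gives $\xi_k(t_-)-3\le\xi_k(t)\le\xi_k(t_+)+3$, and the result follows.
\end{proof}

\subsection{Long-time behaviour}

\begin{prop}\label{PropLongTime}
Theorem \ref{ThmGL}(iv) holds.
\end{prop}

\begin{proof}
Suppose first that $\vv$ has infinite rank. Let $B_0=0$ and
\[
B_k(t)=\int_1^t\sum_{i\le k<j}\psi(\xi_i-\xi_j)\dd s.
\]
By \eqref{LogSDE}, for $t\ge1$,
\begin{equation}\label{FreePlusPush}
\xi_k(t)=c_k+\sigma\w_k(t)+\mu_kt+B_k(t)-B_{k-1}(t),
\end{equation}
with finite random constants $c_k$. It suffices to show that $B_k(\infty)<\infty$. Put $b_k=\limsup_{t\to\infty}B_k(t)/t$. By \eqref{CoeffSDE}, $\sum_{i\le k}\xi_i\le\log e_k\le\ell_kt+o(t)$. Since $\ell_k=\sum_{i\le k}\mu_i+k\sigma^2/2$, we get $b_k\le k$.

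By \eqref{RatioSDE}, $r_{n+3}/r_n\le\ee^{-t+o(t)}$ for each $n$. Lemma \ref{LemRatios} then gives $\Sigma_n\le6n\x_n$ for large $t$. Writing $G_k=\xi_k-\xi_{k+1}$, we therefore have, for large $t$,
\begin{equation}\label{PushBound}
B_k'(t)\le\frac{k\Sigma_{k+1}}{\x_k-\x_{k+1}}\le6k(k+1)\psi(G_k),\qquad G_k=t+o(t)+2B_k-B_{k-1}-B_{k+1}.
\end{equation}
In particular $B_k$ has finite total increase over the set of times where $G_k(t)>t/2$.

Suppose $b_k>0$. Then the set $\{t:G_k(t)\le t/2\}$ is unbounded. Comparing $B_k(t)$ with its value at the last time in this set before $t$, we see that $b_k$ is the upper limit of $B_k(t)/t$ along this set. The second relation in \eqref{PushBound} then gives
\[
b_{k+1}-b_k\ge b_k-b_{k-1}+\tfrac12.
\]
Starting from the first $k$ with $b_k>0$, induction shows that $b_k$ grows quadratically. This contradicts $b_k\le k$. So all $b_k$ vanish, $G_k=t+o(t)$, and $B_k(\infty)<\infty$ by \eqref{PushBound}.

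If $\vv$ has only $N$ non-zero coordinates and $\mathfrak{d}(\vv)=0$, the same argument applies. In that case $\Sigma_n\le N\x_n$, and the induction contradicts $B_N\equiv0$.

Finally, $\mathfrak{E}^+_{\X_t}\to1$ if and only if $\Sm(t)\to0$, and $\x_1\le\Sm\le C\x_1$ for large $t$. We have shown that $\xi_1(t)-\sigma\w_1(t)-\frac12(\theta-\sigma^2)t$ converges. So $\x_1(t)\to0$ almost surely if $\theta<\sigma^2$, and $\x_1(t)$ does not tend to $0$ in probability otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGL}}

\begin{proof}[Proof of Theorem \ref{ThmGL}]
Parts (i), (ii) and (iv) are Propositions \ref{PropIdentify}, \ref{PropConc} and \ref{PropLongTime}. Proposition \ref{PropLines} with $\sigma=0$ is \eqref{Lines}. Combined with the same proposition for general $\sigma$, it gives \eqref{Rigid} with the supremum restricted to $[t_0,T]$. Proposition \ref{PropSmallTime}, with $t_0$ arbitrarily small, covers $(0,t_0]$.

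It remains to treat $x_k=\ee^{-k^2}$ with $\mathfrak{d}(\vv)=0$. By Lemma \ref{LemRatios} and \eqref{RatioSDE},
\[
\log r_k(t)=-k^2-kt+O(\log k)
\]
uniformly on $[0,T]$. The lemma with $m=1$ then gives $r_k/2\le\x_k\le kr_k$ for large $k$. Hence $\xi_k-\xi_{k+1}\ge k$ on $[0,T]$ for large $k$, and both sums in \eqref{LogSDE} tend to $0$ uniformly. The same holds for $\alpha$. Therefore
\[
\log\frac{\x_k(T)}{\alpha_k(T)}=\sigma\w_k(T)+O(1).
\]
The $\w_k(T)$ are independent Gaussian variables of variance $T$, so $\limsup_k\w_k(T)/\sqrt{2T\log k}=1$ almost surely. This gives equality in \eqref{Rigid}.
\end{proof}

\section{Rigid-path uniqueness and the Rider--Valk\'o model}

\subsection{The paths of a solution with an influx density}

\begin{prop}\label{PropTail}
Let $\kappa$ be continuous, adapted and non-negative, and let $\A_t=\int_0^t\kappa_s\dd s$. Then $\X^{\vv,\A}$ satisfies \eqref{TailLaw}.
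\end{prop}

\begin{proof}
We first show that, almost surely and locally uniformly in $t>0$,
\begin{equation}\label{CoeffLimit}
\big((k!)^2e_k(t)\big)^{1/k}\longrightarrow2\kappa_t.
\end{equation}
Solving the linear equation \eqref{CoeffSDE} gives, for $s\le t$,
\begin{equation}\label{Duhamel}
e_k(t)=Z_k(s,t)e_k(s)+\int_s^tZ_k(u,t)e_{k-1}(u)\kappa_u\dd u,
\end{equation}
where $\log Z_k(u,t)$ is the increment over $[u,t]$ of $t\mapsto\M_k(t)-\frac12\langle\M_k\rangle_t+\ell_kt$.

The bracket rate of $\M_k$ is at most $2k$. By \eqref{Bernstein} and the Borel--Cantelli lemma, for large $k$ the oscillation of $\M_k$ is at most $k^{-1/4}$ on each interval $[jk^{-2},(j+1)k^{-2}]$ that meets $[0,T]$. Hence, almost surely for large $k$,
\begin{equation}\label{ZBound}
\Big|\log Z_k(u,t)+\frac{k^2}2(t-u)\Big|\le Ck^{-1/4}\big(1+k^2(t-u)\big),\qquad0\le u\le t\le T.
\end{equation}
Fix $0\le s<s_*<s'\le T$, and let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $\kappa$ on $[s,s']$. Define times $s_k$ by $s_0=s$ and $s_k-s_{k-1}=ck^{-3/2}$, with $c$ chosen so that $s_k\uparrow s_*$. Let $E_k^-$ and $E_k^+$ be the minimum and maximum of $e_k$ on $[s_k,s']$. By \eqref{ZBound}, uniformly in $t\in[s_k,s']$,
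\[
\int_{s_{k-1}}^tZ_k(u,t)\dd u=\frac{2+o(1)}{k^2},\qquad Z_k(s_{k-1},t)=o(k^{-2}).
\]
Also $e_k\le e_1e_{k-1}$, and $e_1$ is bounded on $[0,T]$. Using \eqref{Duhamel} from time $s_{k-1}$, we obtain
\[
k^2E_k^-\ge(2\kappa_--o(1))E_{k-1}^-,\qquad k^2E_k^+\le(2\kappa_++o(1))E_{k-1}^+.
\]
If $\kappa_->0$, then $E_k^->0$ for every $k$, by \eqref{Duhamel} and induction from $e_0=1$. So the left side of \eqref{CoeffLimit} lies in $[2\kappa_--o(1),2\kappa_++o(1)]$, uniformly on $[s_*,s']$. Since $\kappa$ is continuous, covering a compact set of times by short intervals proves \eqref{CoeffLimit}.

Now $\log\sum_ky^k/(k!)^2\sim2\sqrt y$ as $y\to\infty$. Hence, locally uniformly in $t>0$,
\[
\lambda^{-1/2}\sum_i\log(1+\lambda\x_i(t))=\lambda^{-1/2}\log\sum_ke_k(t)\lambda^k\longrightarrow2\sqrt{2\kappa_t},\qquad\lambda\to\infty.
\]
We finish with the usual Tauberian argument for zeros of entire functions. Let $t_n\to t>0$ and $k_n\to\infty$, and put
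\[
\mathcal{N}_n(y)=k_n^{-1}\#\{i:k_n^2\x_i(t_n)>y\},\qquad c_t=\frac2\pi\sqrt{2\kappa_t}.
\]
For every $v>0$,
\[
\int_0^\infty\frac{\mathcal{N}_n(y)}{v+y}\dd y=\frac1{k_n}\sum_i\log\Big(1+\frac{k_n^2\x_i(t_n)}{v}\Big)\longrightarrow2\sqrt{\frac{2\kappa_t}{v}}=\int_0^\infty\frac{c_ty^{-1/2}}{v+y}\dd y.
\]
The measures $\mathcal{N}_n(y)\dd y/(1+y)$ on $[0,\infty]$ have bounded mass. By uniqueness of the Stieltjes representation, their only weak limit point is $c_ty^{-1/2}\dd y/(1+y)$. The $\mathcal{N}_n$ are monotone, so $\mathcal{N}_n(y)\to c_ty^{-1/2}$ for every $y>0$. Finally, $k_n^2\x_{k_n}(t_n)>y$ if and only if $\mathcal{N}_n(y)\ge1$. Thus $k_n^2\x_{k_n}(t_n)\to c_t^2=8\kappa_t/\pi^2$. As the sequences were arbitrary, the convergence is locally uniform.
\end{proof}

\subsection{Proof of Theorem \ref{ThmUnique}}

\begin{proof}[Proof of Theorem \ref{ThmUnique}]
Let $\x$ and $\y$ be two solutions as in (i), with influxes $\K$ and $\K'$. Fix $0<s<t$. The ratio $(\x_k+k^{-2})/(\y_k+k^{-2})$ tends to $1$ uniformly on $[s,t]$. So for each $\varepsilon>0$ there is a random $n$ such that $\x_k\le(1+\varepsilon)\y_k+\varepsilon k^{-2}$ on $[s,t]$ for all $k>n$.

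The function $u\mapsto u/(1+\lambda u)$ is increasing and concave, vanishes at $0$, and is at most $1/\lambda$. In the notation of Proposition \ref{PropInflux}, on $[s,t]$,
\[
Y_\lambda(\x)\le\frac n\lambda+(1+\varepsilon)Y_\lambda(\y)+\sum_k\frac{\varepsilon}{k^2+\lambda\varepsilon}\le\frac n\lambda+(1+\varepsilon)Y_\lambda(\y)+\frac\pi2\sqrt{\frac\varepsilon\lambda}.
\]
Multiply by $\sqrt\lambda$ and take norms in $L^2[s,t]$. Let $\lambda\to\infty$ along a sequence for which \eqref{InfluxFormula} holds almost surely at times $s$ and $t$ for both solutions. We get
\[
\sqrt{2(\K_t-\K_s)}\le(1+\varepsilon)\sqrt{2(\K'_t-\K'_s)}+\frac\pi2\sqrt{\varepsilon(t-s)}.
\]
Letting $\varepsilon\to0$ and exchanging $\x$ and $\y$ gives $\K_t-\K_s=\K'_t-\K'_s$. Since $\K_{0+}=\K'_{0+}=\mathfrak{d}(\vv)$ and both processes are left-continuous, $\K=\K'$. Theorem \ref{ThmClass}(ii) now gives $\x=\y$, which proves (i).

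In (ii), the forward implication is Proposition \ref{PropTail}. The converse follows from that proposition and (i), with $a_k(t)=8\kappa_t/(\pi k)^2$. Part (iii) is (ii) with $\kappa\equiv0$ and $\kappa\equiv1/2$, combined with Proposition \ref{PropIdentify}.
\end{proof}

\end{document}
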